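\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Eis}{\mathrm{Eis}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}
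\DeclareMathOperator{\Sp}{Sp}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Non-cuspidal points via Poincar\'e duality]{Non-cuspidal points of the Bianchi eigenvariety and multiplicity-one via Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be imaginary quadratic. Barrera Salazar and Palacios proved multiplicity-one theorems for Bianchi Eisenstein eigensystems and deduced that the eigenvariety of $\mathrm{GL}_{2/K}$ is \'etale over weight space at their ordinary $p$-stabilizations.

We give a short proof of these results in which no Eisenstein class is constructed. The eigensystem occurs twice on the boundary, and Poincar\'e duality twisted by matrix transposition assigns one occurrence to the singular cohomology and the other to the cohomology with compact support. The proof also removes a coprimality hypothesis on the conductors.
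\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local geometry of an eigenvariety at a classical point of small slope depends on how the corresponding eigensystem occurs in cohomology. A Bianchi cusp form occurs in two degrees, which obstructs its variation over the whole two-dimensional weight space (see \cite{BW21a}). Barrera Salazar and Palacios \cite{BP24} showed that Eisenstein eigensystems behave differently: they occur in a single degree with multiplicity one, and the weight map is \'etale at the ordinary ones. This article gives a simpler proof of their theorems.

\subsection{Strong multiplicity-one}

Strong multiplicity-one for Eisenstein newforms goes back to Weisinger \cite{Wei77}. In the Hilbert case, Atwill and Linowitz \cite{AL13} showed that a set of primes of density greater than $1/2$ suffices. The Bianchi analogue, formulated in cohomology, is due to \cite{BP24}.

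Fix an imaginary quadratic field $K$, integers $k,\ell\geq0$, and a pair $\phi=(\phi_1,\phi_2)$ of Hecke characters of $K$. Let $\fn$ be the product of their conductors, which need not be coprime. We assume that we are in one of two cases, labelled by an integer $j$:
\begin{itemize}
\item $j=1$, and $\phi$ has infinity type $[(k+1,0),(-1,\ell)]$;
\item $j=2$, $\phi$ has infinity type $[(k+1,\ell+1),(-1,-1)]$, and $(k,\ell)\neq(0,0)$.
\end{itemize}
For $\fq\nmid\fn$ put $\alpha(\fq)=N(\fq)\phi_2(\fq)^{-1}$ and $\beta(\fq)=\phi_1(\fq)^{-1}$. Given a set $S$ of such primes, let $\fm_{\phi,S}$ be the ideal of the Hecke algebra generated by
\begin{equation}\label{e:ideal}
T_\fq-\alpha(\fq)-\beta(\fq),\qquad N(\fq)T_{\fq,\fq}-\alpha(\fq)\beta(\fq)\qquad(\fq\in S).
\end{equation}
We drop $S$ from the notation when it consists of all $\fq\nmid\fn$. Double brackets denote generalized eigenspaces. The remaining notation is that of \cite{BP24} and is recalled in Section \ref{s:coh}.

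\begin{theorem}\label{t:A}
If the Dirichlet density of $S$ exceeds $1/2$, then
\[
H^i_{\Eis}(Y_{\cK_1(\fn)},\cV^*_{k,\ell}(\C))[[\fm_{\phi,S}]]
\]
is a line for $i=j$ and is zero for $i\neq j$.
\end{theorem}

\subsection{Results on the eigenvariety}

Let $p=\fp\overline\fp$ be a split prime, coprime to $\fn$. Fix embeddings of $\overline\Q$ in $\C$ and in $\overline\Q_p$, the second one inducing $\fp$. A \emph{$p$-stabilization} $\tilde\phi$ is a choice of $x_\fq\in\{\alpha(\fq),\beta(\fq)\}$ for both $\fq\mid p$. Its ideal $\fm_{\tilde\phi}$ is generated by the elements \eqref{e:ideal} for $\fq\nmid\fn p$ and by $U_\fq-x_\fq$ for $\fq\mid p$. We work over a finite extension $L/\Q_p$ in which all these eigenvalues lie.

\begin{theorem}\label{t:B}
For every $p$-stabilization $\tilde\phi$, each of the spaces
\[
\begin{array}{ll}
H^i(Y_{\cK_1(\fn)},\cV^*_{k,\ell}(\C))[[\fm_\phi]],\quad &H_c^{3-i}(Y_{\cK_1(\fn)},\cV^*_{k,\ell}(\C))[[\fm_\phi]],\\[3pt]
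H^i(Y_{\cK_1(\fn,p)},\cV^*_{k,\ell}(L))_{\fm_{\tilde\phi}},&H_c^{3-i}(Y_{\cK_1(\fn,p)},\cV^*_{k,\ell}(L))_{\fm_{\tilde\phi}}
\end{array}
\]
is a line for $i=j$ and is zero for $i\neq j$.
\end{theorem}

The stabilization is \emph{ordinary} when $x_\fp$ and $x_{\overline\fp}$ are $p$-adic units. This is the choice $(\alpha(\fp),\beta(\overline\fp))$ if $j=1$, and $(\alpha(\fp),\alpha(\overline\fp))$ if $j=2$. For $?\in\{\emptyset,c\}$, let $\cE_?\to\cW$ be Hansen's eigenvariety of tame level $\cK_1(\fn)$ built from $H^\bullet_?$, with its map to weight space. Put $j_\emptyset=j$ and $j_c=3-j$. The main theorem is the following.

\begin{theorem}\label{t:C}
Let $\tilde\phi$ be ordinary and let $?\in\{\emptyset,c\}$.
\begin{enumerate}
\item There is a point $x_?\in\cE_?$ of weight $(k,\ell)$ with eigensystem $\tilde\phi$, and $\cE_?\to\cW$ is \'etale at $x_?$.
\item Over a small enough affinoid neighbourhood $\cU$ of $(k,\ell)$, the component $\cC$ through $x_?$ maps isomorphically onto $\cU$. The $\cO(\cC)$-module
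\[
H^i_?(Y_{\cK_1(\fn,p)},\cD_\cU)^{\leqslant(0,0)}\otimes\cO(\cC)
\]
(tensor product over the Hecke algebra) is free of rank one for $i=j_?$ and is zero otherwise.
\end{enumerate}
\end{theorem}

For coprime conductors these statements give Theorems 1.1, 1.3, 1.4 and 3.7 of \cite{BP24}.

\subsection{About the proof}

The only earlier proof known to us is that of \cite{BP24}. Like it, ours passes from the boundary to classical cohomology and then to families. The central input of \cite{BP24} is Harder's determination of the Eisenstein cohomology \cite{Har87}, which rests on the analytic continuation of Eisenstein series and the study of their constant terms. We replace it by the identity
\[
\dim H^\bullet_\partial[[\fm]]=2\dim H^\bullet_{\Eis}[[\fm]],
\]
which follows from Poincar\'e duality and the symmetry $g\mapsto{}^tg^{-1}$. The left side equals $2$, because the characters $\alpha,\beta$ can be ordered in two ways. This one count covers both infinity types, both levels and all stabilizations.

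The other steps also become lighter. A count of orbits replaces the explicit new vectors, which were the source of the coprimality hypothesis. Hensel's lemma for one simple root replaces the deformation lemmas of \cite{BDJ22}. We prove what we need about induced representations and the boundary, and we use no result of \cite{BP24}. Apart from textbook facts, we quote only the following:
\begin{itemize}
\item interior cohomology comes from cusp forms, and cuspidal $L$-functions are entire (Section \ref{ss:full});
\item the construction of the eigenvariety, with its control theorem in slope zero (Section \ref{ss:oc}).
\end{itemize}
Theorem \ref{t:A} needs neither item.

The ideas have well-known antecedents. Serre \cite[Th\'eor\`eme 8]{Ser70} used duality to show that half of the first cohomology of the boundary extends to a Bianchi manifold; see \cite[Ch.~6]{HR20} for $\mathrm{GL}_n$. Following Serre, Berger \cite{Ber07} combined duality with an orientation-reversing involution to identify that half for maximal arithmetic groups. Our twisted pairing is a form of the classical Atkin--Lehner twist, written with the transposition as in Gelfand's trick; compare \cite{LW23} in the Bianchi case. The orbit count is Casselman's \cite{Cas73}, and the last section uses minimal complexes as in \cite{KT17}. Our contribution is to observe that these suffice.

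\section{Cohomology of the threefold and of its boundary}\label{s:coh}

\subsection{Notations}

Let $G=\mathrm{GL}_2$, with upper triangular Borel subgroup $B=TU$, and put $G_f=G(\A_K^f)$. We treat two levels at once. Let $\fN$ be $\fn$ or $\fn p$, and let
\[
\cK=\{\mat abcd\in G(\widehat\cO_K):\ c\equiv0\bmod\fN,\ d\equiv1\bmod\fn\},
\]
which is $\cK_1(\fn)$ or $\cK_1(\fn,p)$ respectively. A double coset acts on functions on $G_f/\cK$ by
\begin{equation}\label{e:hecke}
([\cK t\cK]h)(g)=\sum_{y\in\cK t\cK/\cK}h(gy).
\end{equation}
Let $\varpi$ be a uniformizer at $\fq$. For $\fq\nmid\fN$, the operators $T_\fq$ and $T_{\fq,\fq}$ correspond to $t=\diag(1,\varpi)^{-1}$ and $t=\diag(\varpi,\varpi)^{-1}$. If $\fN=\fn p$ and $\fq\mid p$, the first of these matrices defines $U_\fq$. Let $\cH$ be the polynomial ring on all these operators.

Fix a set $S$ of primes not dividing $\fN$, of Dirichlet density greater than $1/2$. Let $\fm\subset\cH\otimes\C$ be generated by \eqref{e:ideal} and, if $\fN=\fn p$, by the two elements $U_\fq-x_\fq$. For a finite-dimensional Hecke module $M$, let $M[[\fm]]$ be the subspace killed by a power of $\fm$, and put
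\[
\mult(M)=\dim M[[\fm]].
\]
This number is additive in exact sequences.

A Hecke character $\mu$ has \emph{infinity type} $(m,n)\in\Z^2$ if $\mu_\infty(z)=z^m\overline z^n$. In that case $\mu(a\cO_K)=a^{-m}\overline a^{-n}$ whenever $a\equiv1$ modulo the conductor. Let $X=X^0\sqcup X^1\sqcup X^2$ be the set of pairs $\chi=(\chi_1,\chi_2)$ with the following infinity types:
\begin{equation}\label{e:types}
\begin{array}{ll}
X^0:&[(0,0),(k,\ell)],\\
X^1:&[(k+1,0),(-1,\ell)]\ \text{ or }\ [(0,\ell+1),(k,-1)],\\
X^2:&[(k+1,\ell+1),(-1,-1)].
\end{array}
\end{equation}
Put $\alpha_\chi=\chi_2^{-1}|\cdot|^{-1}$ and $\beta_\chi=\chi_1^{-1}$. In each of the four cases these two characters have different infinity types. The involution $\chi\mapsto\chi'=(\chi_2|\cdot|,\chi_1|\cdot|^{-1})$ exchanges them, and it maps $X^i$ to $X^{2-i}$. In particular $\phi\in X^j$ and $\phi'\in X^{2-j}$ are distinct. Note that $(\alpha_\phi,\beta_\phi)=(\alpha,\beta)$.

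\subsection{Induced representations}

Part (i) of the next lemma is an elementary case of \cite[Prop.~3]{Raj00}. It plays the same role here as that proposition does in \cite{BP24}.

\begin{lemma}\label{l:char}
\textup{(i)} Let $\mu$ have infinity type $(m,n)$. If $\mu$ is unramified at a split prime $\fq$ and $\mu(\fq)=1$, then $m=n=0$.

\textup{(ii)} Let $\chi\in X$ be unramified on $S$, with $\{\alpha_\chi(\fq),\beta_\chi(\fq)\}=\{\alpha(\fq),\beta(\fq)\}$ for all $\fq\in S$. Then $\chi\in\{\phi,\phi'\}$.
\end{lemma}

\begin{proof}
(i) Some positive power of $\fq$ has a generator $a\equiv1$ modulo the conductor, so $a^m\overline a^n=1$. Take valuations at $\fq$ and at $\overline\fq$.

(ii) The non-split primes have density zero, so we remove them from $S$. Replacing $\chi$ by $\chi'$ if necessary, we have $\alpha_\chi(\fq)=\alpha(\fq)$ for one $\fq\in S$. By (i), $\alpha_\chi$ has the infinity type of $\alpha$, hence not that of $\beta$. By (i) again, it agrees with $\beta$ at no prime of $S$. So $\alpha_\chi/\alpha$ and $\beta_\chi/\beta$ equal $1$ on $S$, and by (i) they are ray class characters. A ray class character of order $r$ equals $1$ on a set of primes of density $1/r$. Hence both are trivial.
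\end{proof}

For $\chi\in X$, let $I_\chi$ be the space of functions $h:G_f/\cK\to\C$ such that $h(\mat ab0dg)=\chi_1(a)\chi_2(d)h(g)$ for all $\mat ab0d\in B(\A_K^f)$. It is the tensor product of the analogous local spaces $I_{\chi,\fq}$.

\begin{proposition}\label{p:ind}
We have $\mult(I_\chi)=1$ if $\chi\in\{\phi,\phi'\}$, and $\mult(I_\chi)=0$ for all other $\chi\in X$.
\end{proposition}

\begin{proof}
The cosets in \eqref{e:hecke} are represented for $U_\fq$ by $y_b=\mat1{b/\varpi}0{1/\varpi}$ with $b\bmod\fq$. For $T_\fq$ one adds $\diag(1/\varpi,1)$.

Let $\fq\nmid\fN$. Since $G(K_\fq)=B(K_\fq)G(\cO_\fq)$, the space $I_{\chi,\fq}$ is a line if $\chi$ is unramified at $\fq$ and is zero otherwise. Evaluation at $1$ shows that $T_\fq$ and $N(\fq)T_{\fq,\fq}$ act by the sum and the product of $\alpha_\chi(\fq)$ and $\beta_\chi(\fq)$. Lemma \ref{l:char}(ii) now gives the vanishing statement. From now on let $\chi\in\{\phi,\phi'\}$.

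Let $\fq\mid\fn$. Let $s_1,s_2$ be the conductor exponents of $\chi_1,\chi_2$ at $\fq$, so that $s=s_1+s_2$ is the exponent of $\fn$. The dimension of $I_{\chi,\fq}$ is the number of $B(\cO_\fq)$-orbits in $G(\cO_\fq)/\cK_\fq$ on whose stabilizer $\chi$ is trivial. The map $g\mapsto(0,1)g^{-1}$ identifies this set with the primitive row vectors modulo $\varpi^s$, and
\[
(u,v)\mat ab0d=(au,\,bu+dv).
\]
So the orbits are those of $(\varpi^i,1)$ for $0\leq i\leq s$. The diagonals of the $i$-th stabilizer are the pairs of units with $a\equiv1\bmod\varpi^{s-i}$ and $d\equiv1\bmod\varpi^i$. Thus $\chi$ is trivial on it exactly when $s_1\leq s-i$ and $s_2\leq i$, that is, when $i=s_2$. Hence $I_{\chi,\fq}$ is a line.

Finally, let $\fN=\fn p$ and $\fq\mid p$. By the Bruhat decomposition, $h(1)$ and $h(w)$ are coordinates on $I_{\chi,\fq}$, where $w=\mat0110$. We have $wy_0=\diag(1/\varpi,1)w$. For a unit $b$, the bottom row of $wy_b$ is proportional to $(\varpi/b,1)$, so $wy_b\in B(K_\fq)\cK_\fq$. Therefore
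\[
(U_\fq h)(1)=\alpha_\chi(\fq)h(1),\qquad (U_\fq h)(w)=\beta_\chi(\fq)h(w)+C\,h(1)
\]
for some constant $C$. The eigenvalues of $U_\fq$ are thus $\alpha(\fq)$ and $\beta(\fq)$. They are distinct by Lemma \ref{l:char}(i), so the generalized eigenspace of $x_\fq$ is a line.
\end{proof}

\subsection{Cohomology and duality}

Put $\cK_\infty=\mathrm{SU}_2(\C)\C^\times$ and
\[
Y=Y_\cK=G(K)\backslash G(\A_K)/\cK_\infty\cK.
\]
This is an oriented three-dimensional orbifold. Let $W_k$ be the $k$-th symmetric power of the dual of the standard representation of $G(\C)$. The local system $\cV=\cV^*_{k,\ell}(\C)$ is attached to $V=W_k\otimes\overline{W}_\ell$.

We write $H^i$, $H^i_c$ and $H^i_\partial$ for the cohomology of $\cV$ on $Y$, with compact support, and on the Borel--Serre boundary. These finite-dimensional spaces are computed by equivariant $V$-valued differential forms, on which $\cH$ acts by \eqref{e:hecke}. Let $H^i_!$ be the image of $H^i_c\to H^i$, and set
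\[
H^i_{\Eis}=H^i/H^i_!.
\]
In \cite{BP24} this symbol denotes a Hecke-stable complement of $H^i_!$, which is an isomorphic Hecke module. A bullet denotes the sum over all degrees.

\begin{proposition}\label{p:dual}
For every $i$ we have $\mult(H^i)=\mult(H_c^{3-i})$.
\end{proposition}

\begin{proof}
Let $\nu$ be a finite idele generating $\fN$, and put $\delta=\diag(1,\nu)\in G_f$. Consider the involution $\iota(y)=\delta\,{}^ty^{-1}\delta^{-1}$ of the group $G(\A_K)$. It inverts diagonal matrices and preserves $\cK_\infty$. It also preserves $\cK$, since
\[
\delta\ {}^t\!\mat abcd\delta^{-1}=\mat a{c/\nu}{\nu b}d.
\]
The map $\sigma(g)={}^tg^{-1}\delta^{-1}$ satisfies $\sigma^2=\mathrm{id}$ and $\sigma(\gamma gy)={}^t\gamma^{-1}\sigma(g)\iota(y)$, so it descends to $Y$. Composing the representation $V$ with $\gamma\mapsto{}^t\gamma^{-1}$ gives its dual. Pull-back by $\sigma$ is therefore an isomorphism
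\[
\sigma^*:H_c^{3-i}(Y,\cV)\longrightarrow H_c^{3-i}(Y,\cV^\vee),
\]
and for diagonal $t$ it turns $[\cK t\cK]$ into $[\cK t^{-1}\cK]$.

The Poincar\'e pairing $H^i(Y,\cV)\times H_c^{3-i}(Y,\cV^\vee)\to\C$ is perfect, and the adjoint of $[\cK t\cK]$ for it is $[\cK t^{-1}\cK]$. So $(\xi,\eta)\mapsto\langle\xi,\sigma^*\eta\rangle$ is a perfect pairing of $H^i$ with $H_c^{3-i}$ for which every element of $\cH$ is self-adjoint. The proposition follows.
\end{proof}

\subsection{Boundary cohomology}

The following formula is due to Harder \cite[Thm.~1]{Har87}. Since the cusps are tori, it has a short direct proof by the method of invariant forms of van Est and Nomizu.

\begin{proposition}\label{p:bdry}
As Hecke modules, $H^i_\partial\cong\bigoplus_{\chi\in X^i}I_\chi$ for $i=0,1,2$.
\end{proposition}

\begin{proof}
The boundary is $B(K)\backslash(\C\times G_f/\cK)$, where $B(K)$ acts on $\C$ by $z\mapsto(az+b)/d$. Dividing first by $U(K)$ gives a disjoint union of tori. As $K$ is dense in $\A_K^f$, they are indexed by $U(\A_K^f)\backslash G_f/\cK$. The group $T(K)$ permutes them with finite stabilizers, because $\cO_K^\times$ is finite. So $H^i_\partial$ is the space of $T(K)$-invariants in the product of their cohomology groups.

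On each torus, the $U(\C)$-equivariant forms compute the cohomology. For trivial coefficients this says that the constant forms do, and the general case follows by the five lemma, since $U(\C)$ acts unipotently on $V$. Evaluation at $z=0$ identifies the complex of these forms with
\[
\big[W_k\xrightarrow{\,E\,}W_k\,dz\big]\otimes\big[\overline W_\ell\xrightarrow{\,\overline E\,}\overline W_\ell\,d\overline z\big],\qquad E=\mat0100.
\]
The operator $E$ has a single Jordan block on $W_k$. In the first factor, $\diag(a,d)$ acts on the kernel by $d^{-k}$ and on the cokernel by $a^{-k-1}d$. The second factor is the conjugate analogue. Hence the cohomology of each torus is a sum of four lines, of degrees $0,1,1,2$. On them $T(\C)$ acts by $\tau^{-1}$, where $\tau$ runs through the four infinity types \eqref{e:types}.

The contribution of $\tau$ to $H^\bullet_\partial$ is then the space of functions $h$ on $U(\A_K^f)\backslash G_f/\cK$ with $h(tg)=\tau(t)^{-1}h(g)$ for $t\in T(K)$. The abelian group $T(\A_K^f)$ acts on this space by left translation. The subgroup $T(K)$ acts by scalars, and by the Iwasawa decomposition the elements of $T(\widehat\cO_K)$ congruent to $1$ modulo $\fN$ act trivially. Together these generate a subgroup of finite index, so the action is diagonalizable. Its eigenspaces are the $I_\chi$ with $\chi_\infty=\tau$.
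\end{proof}

\section{Eisenstein eigensystems}

\subsection{Eisenstein cohomology}

For $\fN=\fn$ the next statement is Theorem \ref{t:A}.

\begin{theorem}\label{t:eis}
We have $\mult(H^j_{\Eis})=1$, and $\mult(H^i_{\Eis})=0$ for $i\neq j$.
\end{theorem}

\begin{proof}
By Propositions \ref{p:ind} and \ref{p:bdry}, the space $H^\bullet_\partial[[\fm]]$ is the sum of a line in degree $j$ and a line in degree $2-j$. The long exact sequence of the boundary gives an exact sequence of Hecke modules
\[
0\longrightarrow H^\bullet_{\Eis}\longrightarrow H^\bullet_\partial\longrightarrow H^\bullet_c\longrightarrow H^\bullet_!\longrightarrow0,
\]
whose first map preserves degrees. By Proposition \ref{p:dual},
\[
\mult(H_c^\bullet)-\mult(H_!^\bullet)=\mult(H^\bullet)-\mult(H_!^\bullet)=\mult(H^\bullet_{\Eis}).
\]
Hence $2=\mult(H^\bullet_\partial)=2\mult(H^\bullet_{\Eis})$. So $H^\bullet_{\Eis}[[\fm]]$ is a line, of degree $j$ or $2-j$.

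It remains to exclude degree $0$ when $j=2$. A value of a flat section of $\cV$ is fixed by a lattice in each of the upper and lower unipotent subgroups of $G(\C)$. These groups act polynomially in $z,\overline z$, so the value is fixed by both of them, hence by $\mathrm{SL}_2(\C)$. Since $(k,\ell)\neq(0,0)$, this gives $H^0=0$.
\end{proof}

\subsection{Singular and compactly supported cohomology}\label{ss:full}

Now let $S$ consist of all primes not dividing $\fN$. We use three classical facts. A superscript $\fN$ on an $L$-function means that the factors at $\fN$ and at infinity are omitted.

\begin{enumerate}
\item[(a)] Every eigensystem $\psi$ in $H^\bullet_!$ belongs to a cusp form (Eichler--Shimura--Harder; see \cite[\S3]{Har87} and \cite[\S3]{Hid94}). Thus there is a cuspidal automorphic representation $\pi$ of $G(\A_K)$, not necessarily unitary, which is unramified outside $\fN$ and satisfies
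\[
L^\fN(s,\pi)=\prod_{\fq\nmid\fN}\big(1-\psi(T_\fq)N(\fq)^{-s}+\psi(T_{\fq,\fq})N(\fq)^{1-2s}\big)^{-1}.
\]
\item[(b)] For any cuspidal $\pi$, the function $L(s,\pi)$ is entire \cite[Thm.~11.1]{JL70}. So is $L^\fN(s,\pi)$, because the inverses of the local factors are entire.
\item[(c)] The $L$-function of a unitary Hecke character has no zero with $\mathrm{Re}(s)\geq1$ \cite[Ch.~XV, \S4]{Lan94}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:B}]
We first show that $\mult(H^\bullet_!)=0$. Otherwise (a) gives a cuspidal $\pi$ with $L^\fN(s,\pi)=L^\fN(s,\alpha)L^\fN(s,\beta)$. This relation is symmetric in $\alpha$ and $\beta$, so we may assume that $\beta/\alpha=\mu|\cdot|^r$ with $\mu$ unitary and $r\geq0$. Then
\[
L^\fN(s,\pi\otimes\alpha^{-1})=\zeta_K^\fN(s)\,L^\fN(s+r,\mu).
\]
By (c) this has a pole at $s=1$, which contradicts (b).

Hence $\mult(H_c^{3-i})=\mult(H^i)=\mult(H^i_{\Eis})$, and Theorem \ref{t:eis} gives the result over $\C$ at both levels. The local system and the Hecke operators are defined over $K$ and the eigenvalues are algebraic, so the dimensions over $L$ are the same. Finally, localizing a finite-dimensional module at $\fm_{\tilde\phi}$ gives its generalized eigenspace.
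\end{proof}

\section{The eigenvarieties}

\subsection{Overconvergent cohomology}\label{ss:oc}

In this section $\fN=\fn p$, and all rigid spaces are taken over $L$. The space $\cW$ parametrizes the continuous characters of $(\cO_K\otimes\Z_p)^\times$ that are trivial on the global units congruent to $1$ modulo $\fn$. It contains $\lambda:(z,\overline z)\mapsto z^k\overline z^\ell$, because $\phi_1\phi_2$ has infinity type $(k,\ell)$ and conductor dividing $\fn$.

Let $\cD_\cU$ and $\cD_\lambda$ be the local systems of locally analytic distributions on $\cO_K\otimes\Z_p$ attached to an affinoid $\cU\subset\cW$ and to $\lambda$. A superscript $\leqslant0$ denotes the slope zero part for $U_\fp U_{\overline\fp}$. Both operators have non-negative slopes, so this is also the part of slope $\leqslant(0,0)$.

Fix $?\in\{\emptyset,c\}$. For a small enough affinoid neighbourhood $\cU$ of $\lambda$, the general construction of eigenvarieties provides the following. See \cite[\S\S2.1, 3, 4.3]{Han17}, and \cite[\S\S3--5]{BW21b} for compact support.

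\begin{enumerate}
\item[(E1)] There is a bounded complex $P$ of finite projective $\cO(\cU)$-modules, compatible with shrinking $\cU$, such that
\[
H^\bullet(P)=H^\bullet_?(Y,\cD_\cU)^{\leqslant0},\qquad H^\bullet(P(\lambda))=H^\bullet_?(Y,\cD_\lambda)^{\leqslant0},
\]
where $P(\lambda)$ is the fibre at $\lambda$. Each element of $\cH\otimes L$ is induced on both by one chain endomorphism of $P$. (Here $P$ is the slope zero summand of a Borel--Serre cochain complex. One lifts the Hecke operator to that complex and projects to $P$.)
\item[(E2)] Specialization is a Hecke isomorphism $H^\bullet_?(Y,\cD_\lambda)^{\leqslant0}\cong H^\bullet_?(Y,\cV^*_{k,\ell}(L))^{\leqslant0}$.
\item[(E3)] Let $\bT$ be the image of $\cH\otimes\cO(\cU)$ in $\mathrm{End}_{\cO(\cU)}H^\bullet(P)$. Then $\Sp\bT$ is the slope zero locus of $\cE_?$ over $\cU$, and it is open and closed in the preimage of $\cU$.
\end{enumerate}

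\subsection{Results}

We cut out of $P$ a summand of total rank one. Such a complex has no differential, so its cohomology is free.

\begin{proof}[Proof of Theorem \ref{t:C}]
We shrink $\cU$ around $\lambda$ whenever needed. We may assume that the terms of $P$ are free. If a matrix entry of a differential is non-zero at $\lambda$, we may assume that it is a unit. Row and column operations then split off an acyclic summand $[\cO(\cU)\xrightarrow{\sim}\cO(\cU)]$, and deleting it preserves (E1). After finitely many such steps the differentials vanish at $\lambda$. By (E2) we then have
\[
P(\lambda)=H^\bullet_?(Y,\cV^*_{k,\ell}(L))^{\leqslant0}.
\]

Since $\tilde\phi$ is ordinary, Theorem \ref{t:B} shows that its generalized eigenspace in $P(\lambda)$ is a line in degree $j_?$. The image of $\cH\otimes L$ in $\mathrm{End}_L\,P(\lambda)$ is a product of local rings, so some $t\in\cH\otimes L$ acts as the projector onto this line. Represent $t$ by a chain endomorphism of $P$.

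The characteristic polynomial of $t$ on $\bigoplus_iP^i$ specializes at $\lambda$ to $(Z-1)Z^{r}$ for some $r\geq0$. By Hensel's lemma for germs of analytic functions, we may assume that it factors as $(Z-a)f(Z)$ with $a(\lambda)=1$ and $f(a)\in\cO(\cU)^\times$. Put
\[
e=f(t)/f(a).
\]
The Cayley--Hamilton theorem gives $te=ae$, hence $e^2=e$. At $\lambda$, the idempotent $e$ is the above projector. So $eP$ is a direct summand of the complex $P$ whose fibre at $\lambda$ is a line in degree $j_?$. After shrinking $\cU$ to a polydisc, $eP$ is $\cO(\cU)$ placed in degree $j_?$. Therefore
\[
eH^{j_?}(P)\cong\cO(\cU),\qquad eH^i(P)=0\quad(i\neq j_?).
\]

As $e$ is a polynomial in $t$, it defines an idempotent of $\bT$. The $\cO(\cU)$-algebra $e\bT$ acts faithfully on $eH^\bullet(P)$, which is free of rank one, so $e\bT=\cO(\cU)$. Thus $\cC=\Sp(e\bT)$ is open and closed in $\Sp\bT$ and maps isomorphically onto $\cU$. In particular it is both a connected and an irreducible component over $\cU$. The specialization $eH^\bullet(P)\to eP(\lambda)$ is surjective and Hecke-equivariant, so the point $x_?$ of $\cC$ above $\lambda$ has eigensystem $\tilde\phi$. By (E3) this proves (1). Since $H^i(P)\otimes_\bT\cO(\cC)=eH^i(P)$, it also proves (2).
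\end{proof}

\begin{remark}
\begin{enumerate}
\item Let $\varphi$ have infinity type $(-k-1,0)$ and conductor prime to $p$, and let $\varphi^c$ be its composite with complex conjugation. The pair $\phi=(\varphi^{-1},(\varphi^c)^{-1}|\cdot|^{-1})$ has $j=1$ and $\ell=k$, and its eigensystem is the base change of that of the theta series of $\varphi$. So Theorem \ref{t:C} contains \cite[Cor.~1.5]{BP24}.
\item Theorem \ref{t:C} also holds for $j=2$ and $(k,\ell)=(0,0)$, a case left aside in \cite{BP24}. We used the restriction on the weight only to obtain $\mult(H^0)=0$. In weight $(0,0)$, strong approximation shows that the elements of $H^0$ factor through the determinant. Then $U_\fp$ acts on $H^0$ as $p$ times a permutation, so $\mult(H^0)=0$ for the ordinary stabilization.
\end{enumerate}
\end{remark}

\end{document}
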